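# Bound and Unbound Defect Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space-time loops traced by defects are analyzed rigorously in two-dimensional lattice models of defect chaos. If each defect is attracted to its partner by a constant force, the loop distribution decays exponentially at small creation rates. With oriented creation and a bounded hopping rate per site, a finite fraction of the motion takes place on macroscopic loops at large creation rates. A true transition therefore separates the two regimes. Without attraction, the weight of loops larger than $R$ is not integrable in $R$. In a gas obeying detailed balance, no pair potential growing like $r^\sigma$ with $\sigma<2$ gives exponential decay, not even a linear one.

## I. Introduction

Many patterns far from equilibrium become chaotic through dislocations that are continually born and destroyed in pairs of opposite charge. The statistics of their number is captured well by treating them as random walkers [1]. More information is contained in their trajectories, which join up into loops in space-time.

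Granzow and Riecke [2] tracked these loops in simulations of parametrically driven waves. They found an ordered regime with small loops and a disordered regime with large ones. They left open whether a true transition separates the two, and whether it is related to the Kosterlitz–Thouless transition [3]. Their later simulations [4] indicated a discontinuous transition at which the loop distributions change from exponential to algebraic. Similar power laws were seen in a lattice model of freely diffusing defects [4], and slowly decaying distributions were found in the complex Ginzburg–Landau equation and in convection [5].

Ref. [4] closes with three questions. Can the power laws of the lattice model be treated analytically? Can an attraction between the defects produce a transition to exponential decay? Should that attraction have short or long range? To our knowledge they have remained unanswered. The related field theory [6] and rigorous results [7] concern static random lines.

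In this paper we address all three questions. We add an attraction between partners to the lattice model and prove that it has a bound regime (Theorem 1) and an unbound regime (Theorem 2). For the model without attraction we prove that the loops have a heavy tail at all parameter values (Theorem 3). We then show that, under detailed balance, ordinary pair potentials of either short or long range fail to give exponential decay (Theorem 4). No mean-field approximation is made. The results concern lattice models, not the Ginzburg–Landau equations themselves.

The closest analogue of the transition occurs in aggregation with deposition and evaporation [8], where both phases have been established rigorously [9]. The balance behind Theorem 2 is of the same kind. Theorem 3 adapts the argument that invariant matchings of two planar Poisson processes have infinite mean length [10]. The mechanism behind Theorem 4 is the screening of confining potentials by dipoles, which has been predicted and simulated for the static interaction [11]. Here it is turned into a bound on the dynamics.

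## II. The Lattice Models

Defects of charge $\pm1$ occupy a periodic $L\times L$ square lattice, $L\ge3$. Like charges may share a site. A defect that arrives at a site holding opposite charges annihilates with one of them, chosen at random. A *step* is either a hop to a neighboring site or the creation of a pair on neighboring sites. Each step displaces one unit of charge along one bond, and $W(t)$ denotes the sum of these displacements during $[0,t]$.

A *loop* is a maximal chain of trajectories joined at creations and annihilations. The displacements along a closed loop add up to $L$ times its winding vector. In a stripe pattern a winding loop changes the number of stripes.

The *diameter* of a loop is the largest of its duration and its extents in $x$ and $y$. Extents are measured after unwrapping one circuit into the plane, so a winding loop has diameter at least $L$. A chain that never closes has infinite diameter. We use the loop distribution

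$$
n_L(R,t)=\frac{\mathbb E\,\#\{\text{steps in }[0,t]\text{ on loops of diameter}\ge R\}}{L^2t},
\qquad \nu(R)=\sup_{L,t}n_L(R,t).
$$

At any time the past trajectories connect each positive defect to one negative defect, its *partner*. This pairing has also been used for Majorana defects [12]. We call the connecting chain a *string* and write $r\in\mathbb Z^2$ for its total displacement. An annihilation either closes a string or fuses two strings, in which case their vectors $r$ add.

The **driven model** starts from the empty lattice and has two rules.

1. For each site $x$ and unit vector $\mathbf e$, a pair is created at rate $\lambda p_{\mathbf e}$, with the negative defect at $x$ and the positive one at $x+\mathbf e$. Here $\sum p_{\mathbf e}=1$. The mean orientation is $\mathbf b=\sum p_{\mathbf e}\mathbf e$.
2. On a site with $m$ defects each one hops at rate $\Gamma g(m)/m$, where $\Gamma=4D+v$ and $g(m)=\min(m,G)$. With probability $4D/\Gamma$ it moves to a random neighbor. With probability $v/\Gamma$ it moves toward its partner, reducing the component of $r$ of larger modulus. Ties are broken at random.

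Thus $D>0$ is the diffusion constant and $v\ge0$ the attraction. The cap $G\in\{1,2,\dots,\infty\}$ matters only on crowded sites. A nonzero $\mathbf b$ describes phase slips that favor one sign of the change in wavenumber. For $v=0$, $p_{\mathbf e}=1/4$ and $G=\infty$ one obtains the **free model**. It is a continuous-time version of the model in [4], with pairs born on adjacent sites.

In the **pair-potential model** the state is the charge field $q_x\in\mathbb Z$, with $\sum q_x=0$. Its stationary weight is $\mu(q)\propto e^{-H(q)}$, where

$$
H=\tfrac12\langle q,Vq\rangle=\frac1{2L^2}\sum_{k\ne0}\hat V(k)|\hat q(k)|^2,
\qquad c\le\hat V(k)\le C|k|^{-2-\sigma},\quad \sigma<2 . \tag{1}
$$

Here $\hat V$ is even, $k\in[-\pi,\pi]^2$, and the temperature is absorbed in $V$. The lower bound is a core energy. The class contains short-range, logarithmic ($\sigma=0$) and linear ($\sigma=1$) interactions of any strength.

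A move transfers a unit of charge across a bond, either as a creation or as a hop of a randomly chosen eligible defect. The rates obey detailed balance and lie between $c_0\min(1,e^{-\Delta H})$ and $1$, as for Metropolis or heat-bath dynamics. This process is taken to be stationary.

Below, $c$ and $C$ are positive constants that do not depend on $L$, $R$ or $t$. A *flow* $a$ assigns a current to each bond, and $\partial a$ is the net inflow at each site.

## III. Bound and Unbound Defects

We begin with the ordered regime. An arbitrarily weak attraction binds the defects if they are created slowly enough.

**Theorem 1.** *For every $v>0$ there is $\lambda_0(v,D)>0$ such that for $\lambda\le\lambda_0$, and for all $p_{\mathbf e}$ and $G$, the driven model satisfies*

$$\nu(R)\le C\lambda\, e^{-cR}.$$

*The same holds with the diameter replaced by the number of steps in the loop.*

*Proof.* Strings can fuse repeatedly, so it is not enough to treat one pair. We construct a weight that decreases under hops and does not increase under fusion, and then sum over all histories.

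*The weight.* Let $Q$ be the transition kernel of $r$ in one hop, with $r=0$ absorbing. It is the same for both ends of a string. We claim that there are $\alpha<1$ and a function $w\ge1$ with

$$
w(0)=1,\qquad Qw(r)\le\alpha w(r)\ \ (r\ne0),\qquad w(r+r')\le w(r)w(r'). \tag{2}
$$

A hop changes the Euclidean length $|r|$ by at most $1$. A directed hop lowers it by at least $2^{-1/2}-O(1/|r|)$, while a random hop raises it by $O(1/|r|)$ on average. Put $u(r)=e^{\theta|r|}$ for $r\ne0$ and $u(0)=0$. For small $\theta>0$ it follows that $Qu\le\alpha_0u+C\mathbf 1_{r\ne0}$ with $\alpha_0<1$. Iterating,

$$
Q^nu(r)\le\alpha_0^nu(r)+C\sum_{k<n}\alpha_0^{\,n-1-k}\,\mathbb P_r(r_k\ne0).
$$

The last term is uniformly bounded. It also tends to zero for each $r$, because the inward drift returns the chain to a finite set, from which absorption has positive probability. Since $u(r)\to\infty$ as $|r|\to\infty$, there is an $M$ with $Q^Mu\le u/2$.

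Let $\alpha_1=2^{-1/M}$ and $h=\sum_{n<M}\alpha_1^{-n}Q^nu$. Then $Qh\le\alpha_1h$, and $u\le h\le Au$ for some $A$. Set $w=1+Ah$. Since $h\ge1$ away from $0$, the second condition in (2) holds with $\alpha=(1+\alpha_1A)/(1+A)$. For $r,r'\ne0$,

$$w(r+r')\le1+A^2u(r)u(r')\le w(r)w(r'),$$

which proves (2).

*Isolated sets.* Extend the Poisson process of creation events to all real times. Mark each event with independent clocks of rate $\Gamma$ for its two defects. Add independent random variables that decide whether a ring is accepted (with probability $g(m)/m$), the direction of the hop, and the choice in each annihilation. Every finite set $S$ of marked events then has an evolution of its own, with all other events omitted.

Link two events when defects born in them meet on a site. Say that $S$ *forms* at the first time $\tau$ at which, in its own evolution, all its events have occurred and are connected by links. Groups of events that have not been linked do not influence each other.

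For $t\ge\tau$ let $\ell_t$ be the number of steps made so far plus $\Gamma$ times the age of $S$. The age runs from the first creation and stops at extinction. With $m_x$ the occupation numbers, define

$$
\Phi_t=e^{\epsilon\ell_t}\prod_{\text{strings}}w(r),\qquad a_t=\sum_xg(m_x).
$$

Choose $\epsilon>0$ so that $\gamma=1-\epsilon-\alpha e^{\epsilon}>0$.

Hops occur at rate $\Gamma a_t$, and $a_t\ge1$ until extinction. By (2), a hop multiplies $\Phi$ by at most $\alpha e^\epsilon$ on average, and an annihilation cannot increase it. The drift of $\Phi$ is therefore at most $-\gamma\Gamma a\Phi$. Conditionally on the history up to $\tau$,

$$
\mathbb E\Big[e^{\epsilon\ell_\infty}+\gamma\Gamma\int_\tau^\infty a_t\Phi_t\,dt\Big]\le\Phi_\tau . \tag{3}
$$

*The sum over histories.* Consider all sets with at most $n$ events. Let $B_n$ be their rate of formation per site, each counted with weight $\Phi_\tau$. Let $F_n$ be the expected sum of $g(m_x)\Phi_t$ over those formed before $t$. By translation invariance $F_n$ depends on neither $x$ nor $t$. Integrating over the time since formation and using (3),

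$$F_n\le B_n/(\gamma\Gamma).$$

Just before $S$ forms, the events that have already occurred fall into smaller formed sets, each of which has evolved in isolation. By the multivariate Mecke formula [13], an expected sum over *disjoint* finite subsets of a Poisson process equals the sum over subsets of independent copies. There are two cases.

- The set forms by a creation. Each of the two sites involved is occupied by at most one smaller set. The new weight is at most $\kappa=e^\epsilon\max_{\mathbf e}w(\mathbf e)$ times the product of the old weights. Since $g\ge1$ on occupied sites, this contributes at most $\lambda\kappa(1+F_{n-1})^2$ to $B_n$.
- A defect of $S_1$ hops onto a site occupied by $S_2$. The hops of all sets $S_1$, weighted by $\Phi(S_1)$ after the hop, have rate at most $\Gamma F_{n-1}$ per site. Whatever the target site, the sum over the independent sets $S_2$ gives a factor of at most $F_{n-1}$.

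In both cases we have used (2) and the fact that the new age is at most the sum of the old ages. Hence

$$
B_n\le\lambda\kappa(1+F_{n-1})^2+\Gamma F_{n-1}^2,\qquad B_0=F_0=0 .
$$

Take $\lambda_0=\gamma^2\Gamma/(16\kappa)$. If $B_{n-1}\le8\kappa\lambda$, then $F_{n-1}\le8\kappa\lambda/(\gamma\Gamma)\le\gamma/2$, and each term on the right is at most $4\kappa\lambda$. By induction $B_n\le8\kappa\lambda$ for all $n$.

Now take a step of the actual process that lies on a loop of diameter at least $R$. At a sufficiently late time, the linked cluster containing this step is a formed set with $\ell\ge R'=\min(1,\Gamma)R$. Up to that time it has evolved as it would in isolation. The step therefore occurs in the evolution of a formed set with $\ell_\infty\ge R'$. Such a set makes at most $\ell_\infty$ steps, so stationarity and (3) give

$$
n_L(R,t)\le8\kappa\lambda\sup_{\ell\ge R'}\ell e^{-\epsilon\ell}.
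$$

The same argument applies to loops with at least $R$ steps. ∎

In particular, winding loops are exponentially rare in $L$. This is the lattice counterpart of the conservation of the wavenumber by double phase slips. It fails when creation outpaces the attraction.

**Theorem 2.** *In the driven model with $G<\infty$, for all $L$ and $t$,*

$$
n_L(L,t)\ge\lambda|\mathbf b|-vG-(\lambda+\Gamma G)L/t .
$$

*Consequently, if $v>0$ and $\mathbf b\ne0$, the order parameter $\nu(\infty)=\lim_{R\to\infty}\nu(R)$ vanishes for $\lambda\le\lambda_0$ and is positive for $\lambda>vG/|\mathbf b|$. It is not analytic in $\lambda$ on $(0,\infty)$.*

*Proof.* We may assume $\mathbf b\ne0$. Let $W_\parallel$ be the component of $W$ along $\mathbf b$. Creations give it the drift $\lambda|\mathbf b|L^2$, and random hops give it none. Directed hops occur at a total rate of at most $vGL^2$. Thus

$$\mathbb EW_\parallel(t)\ge(\lambda|\mathbf b|-vG)L^2t .$$

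A loop of diameter less than $L$ does not wind. If it has closed by time $t$, it contributes nothing to $W(t)$. Otherwise all its steps occur after $t-L$. So $W_\parallel(t)$ is at most the number of steps in $[0,t]$ on loops of diameter at least $L$, plus the number of all steps in $[t-L,t]$. The latter has mean at most $(\lambda+\Gamma G)L^3$. This proves the inequality. Letting $t\to\infty$ and using Theorem 1 gives the rest. ∎

Since $v$ can be small, the transition can occur at arbitrarily small $\lambda/D$.

The free model has no mean current, so Theorem 2 says nothing about it. Its large loops are forced instead by charge fluctuations.

**Theorem 3.** *Consider the free model with any $\lambda,D>0$. Let $d$ be the lattice distance on the torus between two partners. For $R\ge1$, $\log L\ge CR^4$ and any time $t\ge L^2/D$,*

$$
s:=L^{-2}\,\mathbb E\sum_{\text{strings}}d\,\mathbf 1_{d>R}\ \ge c .
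$$

*Consequently $\int_1^\infty\nu(R)\,dR=\infty$, and no bound $\nu(R)\le CR^{-1-\delta}$ with $\delta>0$ can hold.*

*Proof.* Charge moves from $x$ to a neighbor $y$ at rate $\lambda/4+D(q_x^++q_y^-)$. The net rate is $D(q_x-q_y)$, and the total rate on the bond is $\lambda/2+D(|q_x|+|q_y|)$.

For a function $f$ put $f_\tau=e^{(t-\tau)D\Delta}f$, with $\Delta$ the lattice Laplacian. Then $\langle f_\tau,q(\tau)\rangle$ is a martingale starting from zero. Its jumps are the bond differences of $f_\tau$, and

$$
\int_0^t\|\nabla f_\tau\|_2^2\,d\tau=\frac{\|f\|_2^2-\|f_0\|_2^2}{2D}.
$$

Taking $f=\delta_x$ gives $\mathbb Eq_x(t)^2\le\lambda/(4D)+\sup_{\tau\le t}\mathbb E|q_x(\tau)|$. Hence $\mathbb Eq_x^2\le C$ at all times.

If $\sum f=0$ and $t\ge L^2/D$, the spectral gap gives $\|f_0\|_2^2\le\|f\|_2^2/2$. The creation term alone then yields $\mathbb E\langle f,q\rangle^2\ge c\|f\|_2^2$. The bond rates have bounded second moments and the jumps are at most $2\|f\|_2$, so the Burkholder–Rosenthal inequality gives $\mathbb E\langle f,q\rangle^4\le C\|f\|_2^4$. By Hölder's inequality,

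$$
\mathbb E|\langle f,q\rangle|\ge c\|f\|_2 . \tag{4}
$$

Send a unit flow from each negative defect to its partner along a shortest path, chosen by a translation-invariant rule. Write the total as $P'+P''$, where $P'$ comes from the strings with $d\le R$. Then $q=\partial(P'+P'')$. On each bond $\mathbb E|P''|\le s$. Also $\mathbb E|P'|^2\le CR^4$, since only defects within distance $R$ contribute.

Fix a nonzero real Schwartz function $\psi$ whose Fourier transform is supported in $1<|k|<2$. For $\ell=1,2,4,\dots$ up to $L/C$, let $f$ be the periodization of $\psi(x/\ell)$. Then

$$\sum f=0,\qquad \|f\|_2\ge c\ell,\qquad \|\nabla f\|_1\le C\ell .$$

These functions occupy disjoint shells in Fourier space. One shell therefore carries at most $CR^4/\log L$ of the mean square of $P'$. Different Fourier modes of $P'$ are orthogonal by translation invariance. For the corresponding $f$, (4) gives

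$$
c\ell\le\mathbb E|\langle\nabla f,P'+P''\rangle|\le\|\nabla f\|_1\big(CR^2/\sqrt{\log L}+s\big).
$$

This proves $s\ge c$.

A string with $d>R$ has at least $d$ steps and lies on a loop of diameter greater than $R/2$. A step belongs to an open string for no longer than the diameter of its loop. Averaging $s\ge c$ over $t\in[L^2/D,2L^2/D]$ therefore gives

$$c\le R\,\nu(R/2)+2\int_{R/2}^\infty\nu(R')\,dR' .$$

If the nonincreasing function $\nu$ were integrable, the right side would tend to zero. ∎

For comparison, Ref. [4] measured cumulative exponents of $1.6$ for the number of pairs in a loop and $2.9$ for its extent. If the two quantities are related by simple scaling, this corresponds to a step-weighted exponent of about $1.1$, close to the borderline value $1$ in Theorem 3.

The attraction in Theorem 1 acts only between partners. One might expect a linear potential between all charges to do equally well. It does not, at any temperature.

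**Theorem 4.** *In the pair-potential model let $\eta=0$ for $\sigma\le1$ and $\eta=2-2/\sigma<1$ for $1<\sigma<2$. For every $\delta>0$, all sufficiently large $L$ and all $t$,*

$$n_L(L,t)\ge\exp(-L^{\eta+\delta}).$$

*Thus $\nu$ never decays exponentially. For potentials growing at most linearly, it decays more slowly than every stretched exponential.*

*Proof.* The winding of charges around the torus is a known diagnostic of unbinding [14]. We bound its rate by a version of the canonical-path method [15], using a random path whose cost is the overlap of two independent copies, as in [16].

*A bound from random paths.* Let $p_0=0,p_1,\dots,p_N$ be random integer flows, independent of $q$. Assume that consecutive flows agree or differ by one move, and that $p_N$ is the unit flow around the row $y=0$. Put $u_n=\partial p_n$ and

$$X=\max_n\mathbb E\,e^{\langle u_n,Vu_n'\rangle},$$

where a prime denotes an independent copy. We show that for large $L$

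$$
n_L(L,t)\ge\frac{c}{L^8N^2X}. \tag{5}
$$

By stationarity the left side does not depend on $t$.

Let $\theta=L^{-4}$ and $f(q)=\mathbb E_qe^{i\theta W_x(t)}$. For a move $m$ with displacement $d_m$ in the $x$-direction, write $\nabla_mf(q)=e^{i\theta d_m}f(mq)-f(q)$. Then $f=e^{-t\mathcal A}1$, where by detailed balance $\mathcal A$ is self-adjoint in $L^2(\mu)$ and

$$\langle f,\mathcal Af\rangle_\mu=\tfrac12\sum_{q,m}\mu(q)\,\mathrm{rate}(q,m)\,|\nabla_mf(q)|^2 .$$

The spectral theorem bounds this by $1/(2t)$. Hence

$$
\sum_{q,m}\min\{\mu(q),\mu(mq)\}\,|\nabla_mf(q)|^2\le\frac1{c_0t}. \tag{6}
$$

The moves $m_n$ of the path return each $q$ to itself, with total displacement $L$. Telescoping, with idle stages omitted, gives

$$
|e^{i\theta L}-1|\,|f(q)|\le\sum_n|\nabla_{m_n}f(q+u_{n-1})| .
$$

Average over $q\sim\mu$ and over the path. The $n$th term becomes $\sum_{q,m}\pi(q,m)|\nabla_mf(q)|$, where

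$$\pi(q,m)=\mathbb E[\mathbf 1_{m_n=m}\,\mu(q-u_{n-1})]=\mathbb E[\mathbf 1_{m_n=m}\,\mu(mq-u_n)].$$

Since $H$ is quadratic, any two neutral integer fields $u,u'$ satisfy

$$
\sum_q\frac{\mu(q-u)\mu(q-u')}{\mu(q)}=e^{\langle u,Vu'\rangle}\sum_q\mu(q-u-u')=e^{\langle u,Vu'\rangle}.
$$

The two expressions for $\pi$ thus give $\sum\pi^2/\mu(q)\le X$ and $\sum\pi^2/\mu(mq)\le X$. By Cauchy–Schwarz and (6), the $n$th term is at most $(2X/(c_0t))^{1/2}$. Choosing $t=128L^6N^2X/c_0$, we obtain

$$|\mathbb Ee^{i\theta W_x(t)}|\le\tfrac14 .$$

Let $\Omega$ be the event that some step in $[0,t]$ lies on a loop of $x$-extent at least $L$. Outside $\Omega$, each contributing loop adds to $W_x$ the change in its dipole moment, measured in an unwrapped interval of length $L$. Hence

$$|W_x(t)|\le L\big(\|q(0)\|_1+\|q(t)\|_1\big).$$

Poisson summation shows that $\sum_qe^{-H(q-a)}$ is maximal at $a=0$ among real neutral fields $a$. Equivalently, $\mathbb Ee^{\langle q,Va\rangle}\le e^{\langle a,Va\rangle/2}$. With $\hat V\ge c$ this gives $\mathbb Eq_x^2\le C$. Therefore

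$$|\mathbb Ee^{i\theta W_x(t)}|\ge1-2\mathbb P(\Omega)-C/L .$$

So $\mathbb P(\Omega)\ge1/4$ for large $L$, and $n_L(L,t)\ge1/(4L^2t)$. This is (5).

*The screened path.* We carry a charge around the torus while cancelling its field, on average, with a dilute cloud of dipoles.

For $0\le s\le L$ let $J_s$ be the flow equal to $1$ on the first $\lfloor s\rfloor$ bonds of the row $y=0$ and to $s-\lfloor s\rfloor$ on the next. Let $E_s$ be the gradient flow with $\partial E_s=\partial J_s$, and set $P_s=J_s-E_s$. Then

$$\partial P_s=0,\qquad P_0=0,\qquad P_L=J_L.$$

The gradient of the torus Green function is at most $C/(1+|x|)$. It follows that $\|P_s-P_{s'}\|_1\le CL|s-s'|$. It also follows that on a bond $j$ the flow $P_s$ is within $\phi_j=C/(1+d_j)$ of an integer, where $d_j$ is the distance to the nearer end of $J_s$. Summing over the lattice,

$$
\sum_j\phi_j\le CL,\qquad \sum_j\phi_j^2\le C\log L,\qquad \sum_{d_j\le\rho}\phi_j\le C\rho\quad(\rho\ge1). \tag{7}
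$$

Increase $s$ in increments of $L^{-3}$, updating one bond at a time. This gives $N=2L^6$ real flows $P^{(n)}$, each within $\ell^1$-distance $CL^{-2}$ of some $P_s$. Round them at random [17] by setting

$$p_{n,j}=\lfloor P^{(n)}_j+U_j\rfloor,$$

with independent variables $U_j$, uniform on $[0,1)$ and the same for all $n$. This is a path of the required kind.

Fix $n$ and put $\xi=p_n-P^{(n)}$. The $\xi_j$ are independent and centered, with $|\xi_j|\le1$. After enlarging the constant in $\phi$, they satisfy $\mathbb E\xi_j^2\le\phi_j$.

Define $K$ by $\langle a,Ka'\rangle=\langle\partial a,V\partial a'\rangle$. Its Fourier symbol is positive semidefinite and has norm at most $C|k|^{-\sigma}$, so its entries are bounded. Since $\partial P_s=0$ and $\|\xi\|_1\le2L^2$,

$$
\langle u_n,Vu_n'\rangle\le\langle\xi,K\xi'\rangle+C . \tag{8}
$$

*The overlap.* Condition (1) persists when $\sigma$ is increased, and $\eta\to0$ as $\sigma\downarrow1$. It therefore suffices to treat $1<\sigma<2$.

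Split $K=K_<+K_>$ in Fourier space at $|k|=L^{-1/\sigma}$. Both parts are positive semidefinite with bounded entries. Summing the symbol over small $k$, and its square over large $k$, gives

$$
K_<(j,j)\le CL^{\eta-1},\qquad \sum_{j'}K_>(j,j')^2\le CL^\eta . \tag{9}
$$

Let $\rho=L^{\eta+\delta}$. Write $\xi=\zeta+\chi$, where $\zeta$ is the restriction of $\xi$ to the bonds with $d_j\le\rho$. Put $h=K_>\chi$.

We use the following inequality of Pinelis [18]. If $Y_j$ are independent centered vectors in a Hilbert space, with $\|Y_j\|\le a$ and $\sum\mathbb E\|Y_j\|^2\le B$, then

$$\mathbb P\Big(\Big\|\sum Y_j\Big\|\ge z\Big)\le2\Big(\frac{3B}{az}\Big)^{z/a}.$$

For large $L$ it has two consequences, each valid except with probability $L^{-10}$.

- Replacing $a$ by $\max(a,\sqrt B)$ gives $\|\sum Y_j\|^2\le(a^2+B)\log^2L$.
- If $a\le C$ and $B\le CL^{-\delta}$, then $\|\sum Y_j\|$ is bounded by a constant depending on $\delta$.

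We apply these to four sums, with $a$ and $B$ obtained from (7) and (9).

| Sum | $a^2$ | $B$ | Resulting bound |
|---|---|---|---|
| $K_<^{1/2}\xi$ | $C$ | $CL^\eta$ | $\langle\xi,K_<\xi\rangle\le CL^\eta\log^2L$ |
| $K_>^{1/2}\zeta$ | $C$ | $C\rho$ | $\langle\zeta,K_>\zeta\rangle\le C\rho\log^2L$ |
| each $h_j$ | $C$ | $CL^\eta/\rho$ | $h_j^2\le C$ |
| $(\phi_j^{1/2}h_j)_j$ | $CL^\eta$ | $CL^\eta\log L$ | $\sum\phi_jh_j^2\le CL^\eta\log^3L$ |

The third line uses $\phi\le C/\rho$ on the support of $\chi$. The fourth uses $2\phi_j\phi_{j'}\le\phi_j^2+\phi_{j'}^2$.

By a union bound, the event $\mathcal G$ that all these bounds hold for every $n$ has probability $1-O(L^{-2})$. We apply (5) to the path conditioned on $\mathcal G$. For two copies,

$$
\langle\xi,K\xi'\rangle=\langle\xi,K_<\xi'\rangle+\langle\zeta,K_>\zeta'\rangle+\langle\xi,h'\rangle+\langle\zeta',h\rangle .
$$

On $\mathcal G\cap\mathcal G'$ the first two terms are at most $C\rho\log^2L$, by Cauchy–Schwarz.

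For the third term, fix a primed copy in $\mathcal G'$ and average over the unconditioned $\xi$. Since $\mathbb Ee^{z\xi_j}\le\exp(\tfrac12\phi_jz^2e^{|z|})$ and $h'$ is bounded,

$$
\mathbb E\big[\mathbf 1_{\mathcal G'}e^{2\langle\xi,h'\rangle}\big]\le\exp(CL^\eta\log^3L).
$$

The fourth term is treated in the same way with the copies exchanged, and the two are combined by Cauchy–Schwarz. The conditioning costs a factor of at most $4$. With (8) we obtain

$$X\le\exp(CL^{\eta+\delta}\log^2L).$$

Since $\delta$ is arbitrary, (5) proves the theorem. ∎

## IV. Conclusion

The lattice model of defect chaos can be extended so that it has a true unbinding transition. A constant attraction between partners gives exponentially distributed loops at small creation rates. With oriented creation and a finite cap $G$, macroscopic loops carry a finite fraction of all steps at large creation rates. Without attraction the loop distribution is not integrable, whatever the creation rate.

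Range alone does not decide whether an attraction gives exponential decay. Under detailed balance every pair potential in the class (1) fails, and the class includes the Coulomb gas at all temperatures. If the exponential law observed in ordered defect chaos persists on all scales, it therefore distinguishes that state from the Kosterlitz–Thouless phase of this gas.

Several questions remain open. We have not shown that the threshold is unique or that the transition is discontinuous. Theorems 3 and 4 give only lower bounds on the tails. The unbound regime of Theorem 2 carries a mean current, whereas a pattern with a stationary wavenumber does not. For isotropic creation, Theorems 1 and 3 show that the exponential law is lost as the attraction is turned off. They do not decide whether this happens at a positive $v$ or only at $v=0$.
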